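\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]

\newcommand{\bigO}{\mathcal{O}}
\newcommand{\cov}{\mathrm{cov}}
\newcommand{\algpeel}{\textsc{Peel}}
\newcommand{\algrepair}{\textsc{Repair}}
\newcommand{\prbpairs}{\textsc{Pairs}}

\title{Faster computation of distance-generalized cores\\ using shrinking samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $(k,h)$-core of a graph is the largest subgraph in which every node has at
least $k$ other nodes within distance $h$. Tatti showed that the core numbers
of a graph with $n$ nodes and $m$ edges can be $\epsilon$-approximated, with
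probability $1-\delta$, in $\bigO(hmM\log(n/M))$ time and $\bigO(hmM)$ memory,
where $M=\epsilon^{-2}\log(n/\delta)$.

We obtain the same approximation in $\bigO(hmM)$ worst-case time and
$\bigO(m+nM)$ memory. The result extends to distance-decaying cores, and for
polynomial decay we obtain almost linear time with no cut-off on the distance.
We also prove that, under the directed cycle detection hypothesis, the running
time cannot be polynomially smaller than $hm/\epsilon$ when
$h/\epsilon\le\sqrt m$. For a small constant $\epsilon$ this matches our upper
bound up to subpolynomial factors. Lowering the exponent in $\epsilon^{-2}$
would give a subquadratic algorithm for an error-tolerant version of a
reachability problem that generalizes cycle detection.
\end{abstract}

\section{Introduction}

Core decomposition arranges the nodes of a graph into nested, increasingly
well-connected groups~\cite{seidman}. It is computed in linear time by
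repeatedly removing a node of the smallest degree~\cite{batagelj}. Bonchi et
al.~\cite{bonchi} introduced $(k,h)$-cores, in which the degree of a node counts
all nodes within distance $h$. These degrees are expensive to maintain, since
one deletion may change many distances, and direct peeling takes $\bigO(n^2m)$
time on a graph with $n$ nodes and $m$ edges.

The best previous bound that we know for approximating the decomposition is due
to Tatti~\cite{tatti}. Write $M=\epsilon^{-2}\log(n/\delta)$. With probability
$1-\delta$, his algorithm finds all core numbers up to a relative error of
$\epsilon$ in $\bigO(hmM\log(n/M))$ time, and it uses $\bigO(hmM)$ memory. Our
main result is an algorithm with the same accuracy that always runs in
\[
  \bigO(hmM)\ \text{time}\qquad\text{and}\qquad \bigO(m+nM)\ \text{memory}.
\]
For constant $\epsilon$ and $\delta$, the time drops from $\bigO(hm\log^2n)$ to
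$\bigO(hm\log n)$, and the memory from $\bigO(hm\log n)$ to $\bigO(m+n\log n)$.

The idea is the following. To peel at a threshold $t$ we only have to compare
neighborhood sizes with $t$. If we sample nodes at a rate of about $1/t$, the
comparison can be made by checking how often a neighborhood meets the sample at
all. For this it is enough to know the distance from each node to the sample.
During the decomposition the threshold grows, so the samples shrink, and the
graph shrinks as well. Both changes can only increase the distances. Hence one
breadth-first structure per sample serves the whole decomposition, and nothing
is ever rebuilt.

The same algorithm handles the distance-decaying cores of Bu et al.~\cite{bu},
so we present it in that generality. We also show that the factor $h$ can be
replaced by $m^{o(1)}$ if distances may be slightly distorted. For polynomially
decaying weights this gives a true $\epsilon$-approximation in almost linear
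time.

Finally, we ask how much room is left. Under the directed cycle detection
hypothesis~\cite{ancona,gutenberg}, the factor $h/\epsilon$ is necessary for
$(k,h)$-cores. For the second factor of $1/\epsilon$ we give a reduction from an
error-tolerant reachability problem, whose hardness is a stronger assumption.

Section~\ref{sec:prel} sets up the notation. We describe the algorithm in
Section~\ref{sec:naive}, prove its accuracy in Section~\ref{sec:guarantee}, and
implement it efficiently in Section~\ref{sec:fast}. The reductions are in
Section~\ref{sec:hard}. Related work is covered in Section~\ref{sec:related} and
open questions in Section~\ref{sec:concl}.

\section{Preliminaries and problem definition}\label{sec:prel}

Let $G=(V,E)$ be an undirected graph with $n$ nodes and $m$ edges. Isolated
nodes have core number $0$, so we assume that there are none. Then $n\le2m$. For
$X\subseteq V$, let $d_X$ be the distance in the subgraph induced by $X$.

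A \emph{decay function} is a non-increasing map
$f\colon\{0,1,\ldots,\infty\}\to[0,1]$ with $f(0)=f(1)=1$ and $f(\infty)=0$. It
has \emph{range} $h$ if $f(i)=0$ for all $i>h$. The \emph{mass} of $v\in X$ is
\[
  \mu(v;X)=\sum_{u\in X}f(d_X(u,v)).
\]
The sum includes $v$ itself. We define the \emph{core number} $c(v)$ by
\[
  c(v)=b(v)-1,\qquad\text{where}\qquad b(v)=\max_{X\ni v}\ \min_{u\in X}\mu(u;X).
\]
If $f$ is the indicator of $i\le h$, then $\mu(v;X)-1$ is the number of other
nodes within distance $h$, which we call the \emph{$h$-degree}, and $c(v)$ is
the largest $k$ such that $v$ is in the $(k,h)$-core. A general $f$ gives the
cores of~\cite{bu}, scaled so that $f(1)=1$. Note that $2\le b(v)\le n$.

We will use two sets associated with a node $v$. The first is
$H_v=\{u\mid b(u)\ge b(v)\}$. It contains any set attaining the maximum in
$b(v)$. Since the mass is monotone in $X$,
\begin{equation}\label{eq:H}
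  \mu(v;H_v)\ge b(v).
\end{equation}
For the second, fix a run of the exact algorithm, which repeatedly deletes a
node of the smallest mass. Let $Y_v$ be the nodes that are present just before
$v$ is deleted. The definition of $b$ gives
\begin{equation}\label{eq:Y}
  \mu(v;Y_v)\le b(u)\quad\text{for every } u\in Y_v.
\end{equation}

\begin{definition}
A map $c'$ on $V$ is an \emph{$\epsilon$-approximate core map} if
$|c'(v)-c(v)|\le\epsilon c(v)$ for all $v\in V$.
\end{definition}

Throughout, $0<\epsilon\le1$, $0<\delta<1$, and $M=\epsilon^{-2}\log(n/\delta)$.
We charge constant time for drawing a random number, for evaluating $f$, and for
an arithmetic operation, including rounding.

\section{Naive algorithm}\label{sec:naive}

We first describe what the algorithm computes and postpone its implementation.
Set
\[
  \eta=1/\lceil 8/\epsilon\rceil\qquad\text{and}\qquad
  L=\lceil 8\eta^{-2}\ln(2n/\delta)\rceil\in\bigO(M).
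\]
For every node $u$ and every $\ell=1,\ldots,L$ we draw an independent
\emph{rank} $r[u,\ell]>0$ from the exponential distribution with
$P(r[u,\ell]>x)=2^{-x}$. We refer to the index $\ell$ as a \emph{sample}. Given a
set $X$ and a threshold $t>0$, a node $v\in X$ is \emph{covered} in sample $\ell$
if
\begin{equation}\label{eq:cover}
  t\,r[u,\ell]\le f(d_X(u,v))\quad\text{for some } u\in X.
\end{equation}
For $(k,h)$-cores this says that $v$ is within distance $h$ of a node whose rank
is at most $1/t$.

Let $\cov(v;X,t)$ be the number of samples in which $v$ is covered. Directly
from the definition,
\begin{equation}\label{eq:mono}
  \cov(v;X,t)\le\cov(v;X',t')\quad\text{whenever } v\in X\subseteq X'
  \text{ and } t\ge t'.
\end{equation}

The algorithm \algpeel, given in Algorithm~\ref{alg:peel}, raises the threshold
in steps of $\eta$. In each such \emph{round} it deletes the nodes that are
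covered in fewer than half of the samples. The estimate $b'(v)$ is the last
threshold that $v$ survives, or $1$ if there is none.

\begin{algorithm}[ht]
\caption{$\algpeel(G,f,\epsilon,\delta)$, approximates the core numbers.}
\label{alg:peel}
draw the ranks $r[u,\ell]$\;
$X\leftarrow V$\;
\ForEach{$t=1+\eta,\ 1+2\eta,\ \ldots,\ n$}{
  \While{there is $v\in X$ with $\cov(v;X,t)<L/2$}{
    delete $v$ from $X$\;
    $b'(v)\leftarrow t-\eta$\;
  }
}
$b'(v)\leftarrow n$ for every $v\in X$\;
\Return $c'=b'-1$\;
\end{algorithm}

\section{Approximation guarantee}\label{sec:guarantee}

We start by showing that a single comparison is reliable.

\begin{lemma}\label{lem:test}
Fix $X$, $v\in X$, and $t>0$ independently of the ranks. If
$\mu(v;X)\ge(1+\eta)t$, then $\cov(v;X,t)\ge L/2$ with probability at least
$1-\delta/(2n)$. If $\mu(v;X)\le(1-\eta)t$, then $\cov(v;X,t)<L/2$ with
probability at least $1-\delta/(2n)$.
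\end{lemma}

\begin{proof}
The probability that $v$ is not covered in a given sample is
\[
  \prod_{u\in X}2^{-f(d_X(u,v))/t}=2^{-\mu(v;X)/t}.
\]
In the first case this is at most $2^{-1-\eta}\le1/2-\eta/4$, and in the second
case it is at least $2^{-1+\eta}\ge1/2+\eta/4$. The samples are independent, so
Hoeffding's inequality bounds the probability of failure by
$\exp(-2L(\eta/4)^2)\le\delta/(2n)$.
\end{proof}

We can now state the guarantee.

\begin{proposition}\label{prop:approx}
With probability at least $1-\delta$, the output of \algpeel\ satisfies
$|c'(v)-c(v)|\le\epsilon c(v)/2$ for every $v\in V$.
\end{proposition}

For $(k,h)$-cores we may round $c'$ to the nearest integer. As $c$ is integral,
this at most doubles the error.

The sets visited by \algpeel\ depend on the ranks, so Lemma~\ref{lem:test} does
not apply to them. Following the argument of~\cite{tatti}, we use monotonicity to
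compare them with the fixed sets $H_v$ and $Y_v$. We treat the two directions in
separate lemmas.

\begin{lemma}\label{lem:lower}
With probability at least $1-\delta/2$, we have $b'(v)\ge(1-2\eta)b(v)$ for every
$v$.
\end{lemma}

\begin{proof}
Write $t_w=b(w)/(1+\eta)$. By Eq.~\ref{eq:H}, Lemma~\ref{lem:test}, and the union
bound, with probability at least $1-\delta/2$ we have $\cov(w;H_w,t_w)\ge L/2$
for every $w$. Assume that this is the case.

Fix $v$, and suppose that a node of $H_v$ is deleted in a round with $t\le t_v$.
Let $w$ be the first such node, and let $X$ be the set just before its deletion.
Since $b(w)\ge b(v)$, we have $H_w\subseteq H_v\subseteq X$ and $t\le t_w$.
Eq.~\ref{eq:mono} gives $\cov(w;X,t)\ge L/2$, so $w$ cannot have been deleted.
Thus $v$ survives every round with $t\le t_v$, and
$b'(v)\ge t_v-\eta\ge(1-2\eta)b(v)$.
\end{proof}

\begin{lemma}\label{lem:upper}
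With probability at least $1-\delta/2$, we have $b'(v)\le(1+2\eta)b(v)$ for every
$v$.
\end{lemma}

\begin{proof}
Write $t_u=\mu(u;Y_u)/(1-\eta)$. By Lemma~\ref{lem:test} and the union bound,
with probability at least $1-\delta/2$ we have $\cov(u;Y_u,t_u)<L/2$ for every
$u$. Assume that this is the case.

Fix $v$ and let $t=b'(v)$. We may assume that $t>1$. Let $X\ni v$ be the set at
the end of round $t$, and let $u$ be the node of $X$ that the exact algorithm
deletes first. Then $X\subseteq Y_u$, and so
$\cov(u;Y_u,t)\ge\cov(u;X,t)\ge L/2$. By Eq.~\ref{eq:mono} this forces $t<t_u$.
Since $v\in Y_u$, Eq.~\ref{eq:Y} gives $t_u\le b(v)/(1-\eta)\le(1+2\eta)b(v)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Both bounds hold with probability at least $1-\delta$. Since $b(v)\le2c(v)$, they
imply $|c'(v)-c(v)|\le2\eta b(v)\le4\eta c(v)\le\epsilon c(v)/2$.
\end{proof}

\section{Maintaining the samples efficiently}\label{sec:fast}

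Assume that $f$ has range $h$. Let us consider one sample and omit $\ell$ from
the notation. The \emph{radius} $\rho[u]$ is the largest $i\in\{0,\ldots,h\}$
with $t\,r[u]\le f(i)$, or $-1$ if there is no such $i$. The \emph{slack} of a
node $v\in X$ is
\[
  \sigma(v)=\max\Bigl(-1,\ \max_{u\in X}\bigl(\rho[u]-d_X(u,v)\bigr)\Bigr),
\]
and a deleted node has slack $-1$. By Eq.~\ref{eq:cover}, a node is covered if
and only if its slack is non-negative. Raising $t$ can only decrease the radii,
and deleting a node can only increase the distances. Consequently, \emph{the
slack never increases}.

We maintain the slacks in the manner of Even and Shiloach~\cite{even}. For each
node we store an integer $s[v]$ and the number $q[v]$ of its neighbors $w$ in $G$
with $s[w]>s[v]$. Before the first round we set $s[v]=\rho[v]=h$ and $q[v]=0$. We
call $v$ \emph{unsupported} if $s[v]\ge0$ and one of the following holds:
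\begin{enumerate}
\item $v$ has been deleted, or
\item $s[v]>\rho[v]$ and $q[v]=0$.
\end{enumerate}
After each deletion, and after updating the radii at the start of a round, we
call \algrepair, given in Algorithm~\ref{alg:repair}.

\begin{algorithm}[ht]
\caption{\algrepair, restores $s[v]=\sigma(v)$.}
\label{alg:repair}
\While{there is an unsupported node $v$}{
  $s[v]\leftarrow s[v]-1$\;
  update $q$ for $v$ and for its neighbors\;
}
\end{algorithm}

\begin{proposition}\label{prop:repair}
When \algrepair\ stops, $s[v]=\sigma(v)$ for every node $v$.
\end{proposition}

\begin{proof}
First we show that $s\ge\sigma$ at all times. This holds initially, and $\sigma$
never increases, so it is enough to show that a node with $s[v]=\sigma(v)\ge0$ is
never unsupported. Such a node is in $X$. If $s[v]>\rho[v]$, then the maximum in
$\sigma(v)$ is attained by some $u\ne v$. The next node $w$ on a shortest path
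from $v$ to $u$ has $s[w]\ge\sigma(w)>\sigma(v)=s[v]$, and so $q[v]>0$.

Now assume that no node is unsupported. We prove $s[v]\le\sigma(v)$ by downward
induction on $s[v]$. The case $s[v]=-1$ is trivial. Otherwise $v\in X$, and
either $s[v]\le\rho[v]\le\sigma(v)$, or a neighbor $w$ has $s[w]>s[v]$. In the
latter case $w\in X$, and the induction hypothesis gives
$\sigma(v)\ge\sigma(w)-1\ge s[w]-1\ge s[v]$.
\end{proof}

This brings us to the main result.

\begin{proposition}\label{prop:main}
For $(k,h)$-cores, and more generally for any decay function of range $h$,
\algpeel\ returns an $\epsilon$-approximate core map with probability at least
$1-\delta$. For every outcome of the ranks it uses
\[
  \bigO\bigl(hm\,\epsilon^{-2}\log(n/\delta)\bigr)\ \text{time}
  \qquad\text{and}\qquad
  \bigO\bigl(m+n\,\epsilon^{-2}\log(n/\delta)\bigr)\ \text{memory}.
\]
\end{proposition}

\begin{proof}
The accuracy follows from Proposition~\ref{prop:approx}.

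We keep one list of the pairs $(v,\ell)$ such that $v$ is unsupported in sample
$\ell$. One iteration of \algrepair, including the updates to this list, takes
$\bigO(\deg v)$ time. Each $s[v]$ is decreased at most $h+1$ times, so over all
samples \algrepair\ takes $\bigO(hmL)$ time. Deleting a node adds at most $L$
pairs to the list.

To update the radii we keep a bucket for each of the $\bigO(n/\eta)$ rounds.
Initially all pairs $(u,\ell)$ are in the first bucket. At the start of a round we
go through its bucket and decrease each radius, one step at a time, to its
correct value. If the new radius $\rho$ is non-negative, we move the pair to the
first round with $t>f(\rho)/r[u,\ell]$, if there is one. This round is found in
constant time. Every visit to a pair after the first decreases its radius, so the
total time is $\bigO(hnL+n/\eta)$.

Finally, each node has a counter that starts at $L$ and is decreased whenever
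$s[v]$ becomes $-1$ in some sample. By Proposition~\ref{prop:repair}, after
\algrepair\ the counter of $v\in X$ equals $\cov(v;X,t)$. A node is queued for
deletion when its counter falls below $L/2$.

Since $n\le2m$ and $1/\eta\le L$, the total time is $\bigO(hmL)$. Besides the graph
and the buckets, we store a constant number of values for each pair $(v,\ell)$.
\end{proof}

\subsection{Exact small core numbers}

The algorithm of~\cite{tatti} has the additional property that core numbers up to
a threshold of order $M$ are exact. The next proposition, with $K\in\Theta(M)$,
lets us keep this property within our time bound, using the same amount of memory
as~\cite{tatti}. The proof uses the counters and pointers of~\cite{tatti}, and a
form of the delayed initialization suggested there as a heuristic.

\begin{proposition}\label{prop:exact}
For $(k,h)$-cores and any integer $K\ge1$, the values $\min(c(v),K)$ can be
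computed deterministically in $\bigO(hmK)$ time and memory.
\end{proposition}

\begin{proof}
Let $B[v,i]$ be the set of nodes within distance $i$ of $v$ in the current graph,
and let it be empty if $v$ is deleted. For a remaining node $v$ and $i\ge1$, this
set is the union of its \emph{inputs} $B[w,i-1]$, where $w$ is $v$ or a neighbor
of $v$. Call a set \emph{small} if it has at most $K$ nodes. A small set stays
small, and the set of a remaining node can be small only if all its inputs are.

We store $B[v,0]$ from the start, and we build $B[v,i]$ when its last input
becomes small. The set is a doubly linked list with one record per node, which
counts the inputs containing that node. Each record of an input receives a pointer
to the matching record of $B[v,i]$. With a reusable array indexed by $V$, building
takes $\bigO(K\deg v)$ time.

To delete $v$, we process $i=0,\ldots,h$ in order. We empty $B[v,i]$. We follow
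the pointers of the records just removed at level $i-1$, decrease the counts of
the records that still exist, and remove those that reach zero. Then each set at
level $i-1$ that has just become small notifies the sets for which it is an input,
and we build those that are ready. Each set is built at most once and becomes
small at most once, and each pointer is followed at most once. The total cost is
$\bigO(hmK)$.

We thus know the $h$-degree of every node for which it is below $K$. For
$k=1,\ldots,K$, we delete nodes of $h$-degree below $k$ for as long as there are
any, and give them the core number $k-1$. The remaining nodes have $c(v)\ge K$.
\end{proof}

By doubling $K$ we also obtain the exact decomposition in
$\bigO(hm\max_vc(v))$ time.

\subsection{Long distances}

When $h$ is large we can replace \algrepair\ with the following result of
Bernstein, Probst Gutenberg, and Saranurak~\cite{bernstein}. Given an undirected
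unweighted graph with $m$ edges, a source, and $\xi>1/\mathrm{polylog}(n)$, there
is a deterministic data structure that explicitly maintains
$(1+\xi)$-approximations of all distances from the source under edge deletions, in
$m^{1+o(1)}$ total time. Below, a subscript indicates the decay function.

\begin{proposition}\label{prop:long}
Let $f$ be any decay function, let $1/\mathrm{polylog}(n)<\xi\le1$, and define
$g(i)=f(\lceil i/(1+\xi)\rceil)$. In $m^{1+o(1)}M$ time we can compute a map $c'$
such that, with probability at least $1-\delta$,
\[
  (1-\epsilon/2)\,c_f(v)\le c'(v)\le(1+\epsilon/2)\,c_g(v)
  \quad\text{for every } v\in V.
\]
\end{proposition}

\begin{proof}
Define the radii with $h=n$, and let $R_a=(1+\xi/4)^a$. For each sample and each
integer $a\ge0$ with $R_a\le n$, take a copy of the current graph with a new
source adjacent to the nodes $u\in X$ that have $\rho[u]\ge R_a$. This graph only
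loses edges. The edge from the source to $u$ expires once
$t>f(\lceil R_a\rceil)/r[u]$, which we schedule with buckets as before. We run the
data structure on each copy with accuracy $\xi/4$. We \emph{report} $v$ as covered
if $\rho[v]\ge0$, or if for some $a$ its distance estimate is at most
$(1+\xi/4)(1+R_{a+1})$. There are $\bigO(L\xi^{-1}\log n)$ copies, which gives the
running time.

If $v$ is covered with respect to $f$ by some $u\ne v$, then it is reported by the
copy with $R_a\le\rho[u]<R_{a+1}$. Conversely, if copy $a$ reports $v$, then some
$u$ with $\rho[u]\ge R_a\ge1$ satisfies
\[
  d_X(u,v)\le\xi/4+(1+\xi/4)^2R_a\le(1+\xi)\rho[u].
\]
Hence $g(d_X(u,v))\ge f(\rho[u])\ge t\,r[u]$, and $v$ is covered with respect to
$g$. A node with $\rho[v]\ge0$ covers itself with respect to both functions. Thus
the reported count lies between $\cov_f$ and $\cov_g$.

We run \algpeel\ with the reported counts. The proof of Lemma~\ref{lem:lower} only
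needs that a node has $\cov<L/2$ when it is deleted, so it applies to $f$. The
proof of Lemma~\ref{lem:upper} only needs that the nodes left at the end of a
round have $\cov\ge L/2$, so it applies to $g$. We conclude as in
Proposition~\ref{prop:approx}.
\end{proof}

For $(k,h)$-cores, $c_g$ is the core number for the distance
$\lfloor(1+\xi)h\rfloor$. For the two families of decay functions used in the
experiments of~\cite{bu}, we get an ordinary approximation.

\begin{corollary}
Fix $\alpha>0$ and $\beta>1$. With probability at least $1-\delta$, we can compute
an $\epsilon$-approximate core map
\begin{enumerate}
\item for $f(i)=i^{-\alpha}$, $i\ge1$, in $m^{1+o(1)}M$ time, provided that
$\epsilon>1/\mathrm{polylog}(n)$,
\item for $f(i)=\beta^{1-i}$, $i\ge1$, in $\bigO(mM\log(n/\epsilon))$ time.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case $g\le(1+\xi)^\alpha f$, and so $c_g\le(1+\xi)^\alpha c_f$. We
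apply Proposition~\ref{prop:long} with $\xi$ a small constant times $\epsilon$. In
the second case we truncate $f$ to range $h=\lceil\log_\beta(2n/\epsilon)\rceil$.
This lowers every mass, and hence every core number, by at most
$\epsilon/2\le\epsilon c(v)/2$. We then apply Propositions~\ref{prop:approx}
and~\ref{prop:main}.
\end{proof}

\section{Limits on further speed-ups}\label{sec:hard}

In this section we consider only $(k,h)$-cores. A \emph{layered digraph} of depth
$\kappa$ has layers $0,\ldots,\kappa$, and each arc leads from one layer to the
next. Its size is the number of nodes and arcs. We treat $\kappa$ as a constant.

\begin{problem}[\prbpairs]
Given a layered digraph of size $\bigO(N)$ and $N$ pairs $(u,v)$, with $u$ in the
first layer and $v$ in the last, decide for each pair whether $u$ reaches $v$.
\end{problem}

One search per pair solves \prbpairs\ in $\bigO(N^2)$ time. The \emph{cycle
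hypothesis}, known in the literature as the $k$-Cycle
hypothesis~\cite{ancona,gutenberg}, states that for every $\gamma>0$ there is a
$\kappa$ such that no randomized algorithm detects a directed cycle of length
$\kappa$ in a digraph with $N$ arcs in $\bigO(N^{2-\gamma})$ time.

Cycle detection reduces to \prbpairs\ by color coding~\cite{alon}. Color the nodes
at random with $0,\ldots,\kappa-1$, and keep the arcs that increase the color by
one modulo $\kappa$. Redirect the arcs entering a node of color $0$ to a copy of
that node in layer $\kappa$, and pair each such node with its copy. A connected
pair gives a cycle of length $\kappa$, and a given cycle gives a connected pair
with probability at least $\kappa^{-\kappa}$. So it is enough to decide whether
\emph{some} pair is connected.

Our first result concerns the factor $h/\epsilon$.

\begin{proposition}\label{prop:hardh}
Let $\alpha,\beta\ge0$ satisfy $0<\alpha+\beta\le1/2$, and let $\gamma>0$. Assume
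that for every constant $C$ there is an algorithm that, given a graph with at most
$m$ edges, $h\le Cm^\alpha$, and $1/\epsilon\le Cm^\beta$, finds an
$\epsilon$-approximate core map with probability $2/3$ in
$\bigO(m^{1+\alpha+\beta-\gamma})$ time. Then the cycle hypothesis is false.
\end{proposition}

Our second result concerns the exponent of $\epsilon$.

\begin{proposition}\label{prop:hardeps}
Let $0\le\theta<2$. Assume that for every fixed $h$ an $\epsilon$-approximate core
map can be found with probability $2/3$ in $m^{1+o(1)}\epsilon^{-\theta}$ time.
Then there is $\gamma>0$ such that, for every depth, \prbpairs\ can be solved with
probability $2/3$ in $\bigO(N^{2-\gamma})$ time with only $\bigO(N^{1-\gamma})$
wrong answers.
\end{proposition}

Both results rest on a construction that makes the peeling carry out $P$ phases of
$K$ searches each. Let $D$ be a layered digraph of depth $\kappa\ge1$. Assume that
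we are given distinct \emph{sources} $s_{p,i}$ in the first layer, where
$p=1,\ldots,P$ and $i=1,\ldots,K$, and disjoint non-empty sets $T_1,\ldots,T_P$ of
\emph{targets} in the last layer. Let $T$ be the union of these sets. For
$y\in T_p$, define
\[
  a(y)=|\{i\mid s_{p,i}\text{ reaches }y\}|
  \quad\text{and}\quad
  a^*(y)=\max\{a(y')\mid y'\in\{y\}\cup T_1\cup\cdots\cup T_{p-1}\}.
\]
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:gadget}
In $\bigO\bigl((|D|+(P+K)(PK+|T|))\log 2P\bigr)$ time we can construct a graph $G$
and an integer $h\in\bigO(P)$, depending only on $\kappa$ and $P$, with the
following property. From any $\epsilon$-approximate core map of $G$ we can read off
every $a^*(y)$ with an additive error of at most $1/10+5\epsilon K$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:hardh}]
Take an instance of \prbpairs\ of depth $\kappa$. Set $P=\lceil N^\alpha\rceil$ and
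$K=\lceil N^\beta\rceil$. Split the pairs into $\bigO(N^{1-\alpha-\beta})$ batches
of $PK$ pairs, repeating pairs if needed.

Consider a batch with pairs $(u_{p,i},v_{p,i})$. Add a new source $s_{p,i}$ with an
arc to $u_{p,i}$, and a new target $y_{p,i}\in T_p$ with an arc from $v_{p,i}$. For
all $p$ and $i\ne j$, add a new directed path of length $\kappa+2$ from $s_{p,i}$ to
$y_{p,j}$. Then $a(y_{p,i})$ equals $K$ if $u_{p,i}$ reaches $v_{p,i}$, and $K-1$
otherwise. So the batch has a connected pair if and only if $a^*(y)=K$ for some
$y$.

Since $(P+K)PK\in\bigO(N)$, Lemma~\ref{lem:gadget} gives a graph with at most
$m\in\Theta(N\log N)$ edges and $h\in\bigO(m^\alpha)$. With $\epsilon=1/(20K)$ the
additive error is below $1/2$, so we recover $a^*$ exactly. We run the assumed
algorithm $\bigO(\log N)$ times and take the median at each node, which makes all
batches correct with high probability. Up to logarithmic factors, the total time
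is
\[
  N^{1-\alpha-\beta}\bigl(N+N^{1+\alpha+\beta-\gamma}\bigr)
  \le2N^{2-\min(\gamma,\,\alpha+\beta)}.
\]
The exponent does not depend on $\kappa$, which contradicts the hypothesis.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hardeps}]
We first pack the pairs into a square matrix, as in the construction of Ruzsa and
Szemer\'edi~\cite{ruzsa}. Behrend~\cite{behrend} constructed subsets of
$\{1,\ldots,x\}$ of size $x^{1-o(1)}$ with no non-trivial three-term arithmetic
progression. Hence we can choose a power of two $K=N^{1/2+o(1)}$ and such a set
$Q\subseteq\{1,\ldots,K/4\}$ with $|Q|K/4\ge N$. Give the pairs distinct labels
$(j,q)\in\{1,\ldots,K/4\}\times Q$.

Take copies $D_1,\ldots,D_{K/4}$ of the digraph, sources $s_1,\ldots,s_K$, and nodes
$y_1,\ldots,y_K$. For the pair $(u,v)$ labeled $(j,q)$, add an arc from $s_{j+q}$ to
the copy of $u$ in $D_j$, and an arc from the copy of $v$ in $D_j$ to $y_{j+2q}$. A
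path from $s_{j+q}$ to $y_{j+2q}$ enters and leaves some $D_{j'}$ through arcs with
labels $(j',q_1)$ and $(j',q_2)$, where $j'+q_1=j+q$ and $j'+2q_2=j+2q$. Then
$q+q_1=2q_2$, so $q_1=q_2=q$ and $j'=j$. Let $x_i\in\{0,1\}^K$ indicate the sources
that reach $y_i$. We have shown that the answers to the $N$ pairs are distinct
entries of the vectors $x_1,\ldots,x_K$.

Next we recover most of these entries from noisy counts, using the Hadamard
decoding of Dwork and Yekhanin~\cite{dwork}. Let $W$ be a $K\times K$ Hadamard
matrix. Each row of $W$ defines two complementary sets, the positions of $+1$ and
the positions of $-1$. For each of these $2K$ sets $S$, add a node $w_S$ to the
layer of the nodes $y_i$, and join the sources in $S$ to it by new directed paths.
In a new last layer, add for every $i$ and $S$ a target $y_{i,S}$ with arcs from
$y_i$ and $w_S$. We use a single phase, so
\[
  a^*(y_{i,S})=a(y_{i,S})=|S|+\sum_{l\notin S}x_i(l).
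\]
Lemma~\ref{lem:gadget} gives a graph with $\bigO(KN+K^3)=N^{3/2+o(1)}$ edges and a
constant $h$.

Choose $0<\zeta\le1/2$ with $\theta(1/4+\zeta/2)<1/2$, and set
$\epsilon=K^{-1/2-\zeta}$. One call of the assumed algorithm gives every count up to
an error of $e=6K^{1/2-\zeta}$, and hence every entry of $Wx_i$ up to $2e$. Since
$W/\sqrt K$ is orthogonal, multiplying by $W^{-1}$ gives a vector whose squared
Euclidean distance from $x_i$ is at most $4e^2$. After rounding, at most $16e^2$
entries are wrong. The total number of wrong answers is at most
$16e^2K=N^{1-\zeta+o(1)}$, and the total time is
$N^{3/2+\theta(1/4+\zeta/2)+o(1)}$. Neither exponent depends on the depth.
\end{proof}

\section{Related work}\label{sec:related}

Distance-generalized cores were defined by Bonchi et al.~\cite{bonchi}, and faster
exact methods were developed by Dai et al.~\cite{dai} and Liu et al.~\cite{liu}. Bu
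et al.~\cite{bu} introduced distance-decaying cores. They give an exact algorithm
with a worst-case time of $\bigO(n^2m)$, and explore sampling and truncation as ways
to make it faster. For ordinary cores, sampling has been used by Esfandiari et
al.~\cite{esfandiari} and King et al.~\cite{king}.

The closest work is that of Tatti~\cite{tatti}. His algorithm stores $\bigO(M)$
sampled nodes for every node and every distance, and each of these lists has its own
sampling rate. As a neighborhood shrinks, its rate has to grow and the list is
refilled, up to $\bigO(\log(n/M))$ times. Our rate is common to all nodes and only
decreases, and we store distances instead of lists. These two differences account
for the savings in time and memory.

Estimating neighborhood sizes with exponential ranks is due to Cohen~\cite{cohen},
and Cohen and Kaplan~\cite{cohenkaplan} estimate decaying sums in static graphs.
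Fahrbach et al.~\cite{fahrbach} maintain rank-based sketches under node eliminations
to approximate minimum degree orderings. A single search from sources with random
head starts was used by Miller et al.~\cite{miller}. \algrepair\ is a version of the
Even--Shiloach algorithm~\cite{even}.

Separating the phases of a reduction by path lengths is an idea from lower bounds for
dynamic shortest paths, see Roditty and Zwick~\cite{roditty} and Probst Gutenberg et
al.~\cite{gutenberg}. There the reduction chooses the updates, whereas in
Lemma~\ref{lem:gadget} a static graph has to trigger its own deletions. Some other
hypotheses of fine-grained complexity have recently been refuted, see for
example~\cite{fischer}. We know of no refutation of the cycle hypothesis, and our
reductions are valid regardless of its status.

\section{Concluding remarks}\label{sec:concl}

We showed that distance-generalized cores can be approximated in
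$\bigO(hm\epsilon^{-2}\log(n/\delta))$ worst-case time, with memory that does not
depend on $h$, and that the same holds for distance-decaying cores of range $h$. The
key observation is that raising the threshold and deleting nodes move the distances
to a sample in the same direction.

One would like to show that $hm\epsilon^{-2}$ is the right bound for all parameters.
We have proved this only in part. Under the cycle hypothesis it is right, up to
subpolynomial factors, for a small constant $\epsilon$ and $h\le\sqrt m$. For
polynomially small $\epsilon$ a gap of $1/\epsilon$ remains, because we do not know
whether the error-tolerant algorithm of Proposition~\ref{prop:hardeps} would refute
the hypothesis. It is also open whether the last factor of $\log n$ can be removed.
Our results are theoretical, and we have not optimized the constants.

\appendix
\section{Proof of Lemma~\ref{lem:gadget}}

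A \emph{wire} is a path whose inner nodes are new. Set
\[
  \lambda=\kappa+1,\qquad\Lambda=\lambda P,\qquad R=5\Lambda,\qquad h=2R+1.
\]
We first build a graph $\Gamma$ whose distances encode the counts. We then add nodes
that turn these distances into $h$-degrees.

\paragraph{The graph $\Gamma$.}
Ignore the directions in $D$. Join a new node to every source and every target by a
wire of length $\kappa$, and let $I$ be the connected component of this node. Any two
sources are within distance $2\kappa$ in $I$. For a source $s$ and a target $y$ we
have $\kappa\le d_I(s,y)\le2\kappa$, and $d_I(s,y)=\kappa$ if and only if $s$ reaches
$y$ in $D$.

To obtain $\Gamma$, add \emph{hubs} $u_0,\ldots,u_K$, a \emph{switch} $x_{p,i}$ for
each source, and a \emph{probe} $z_y$ for each target. The switch $x_{p,i}$ and the
probes $z_y$ with $y\in T_p$ belong to \emph{phase} $p$. They are attached by the
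following wires.
\[
\begin{array}{c|cccc}
\text{ends} & s_{p,i},\,x_{p,i} & x_{p,i},\,u_i & y,\,z_y & z_y,\,u_0\\ \hline
\text{length} & 2\Lambda-\lambda p & \Lambda+2\lambda p
  & 7\Lambda-\kappa-\lambda p & \Lambda-\kappa+2\lambda p
\end{array}
\]
All these lengths are at least $\Lambda\ge2$. We call the switches and the probes
\emph{fragile}. All other nodes, including those added later, are \emph{stable}.
Suppose that some fragile nodes have been deleted. We say that a remaining fragile
node is \emph{near} a hub if their distance in what remains of $\Gamma$ is at most
$2R$.

\medskip\noindent\emph{Claim 1.}
\begin{enumerate}
\item[(a)] A probe $z_y$ of phase $p$ is near $u_0$. It is near $u_i$, $i\ge1$, if
and only if $x_{q,i}$ remains for some $q<p$, or $x_{p,i}$ remains and $s_{p,i}$
reaches $y$.
\item[(b)] A switch of phase $p$ is near $u_0$ if and only if a probe of some phase
$q\le p$ remains. If all switches of phase $p$ remain, then each of them is near
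$u_1,\ldots,u_K$.
\end{enumerate}

Every connection between $I$ and $u_i$, $i\ge1$, is longer than $3\Lambda$, and every
connection between $I$ and $u_0$ is longer than $7\Lambda$. So a path of length at
most $2R=10\Lambda$ cannot contain both $u_0$ and another hub. If it starts from a
probe, it cannot contain two of $u_1,\ldots,u_K$ either, since it would need more
than $5\Lambda$ steps to reach $I$ and then three connections. Thus we only have to
consider paths with no hub as an inner node.

The shortest such path from a probe $z_y$ of phase $p$ through $x_{q,i}$ to $u_i$ has
length
\[
  2R+(d_I(s_{q,i},y)-\kappa)+\lambda(q-p).
\]
The shortest such path from $x_{p,i}$ through a probe $z_y$ of phase $q$ to $u_0$ has
length
\[
  2R+(d_I(s_{p,i},y)-2\kappa)+\lambda(q-p).
\]
Since $\lambda>\kappa$, both equivalences follow. Finally, the wires from $z_y$ to
$u_0$ and from $x_{p,i}$ to $u_i$ have length at most $3\Lambda$, and $x_{p,i}$
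reaches $u_j$ through $x_{p,j}$ in at most $5\Lambda+2\kappa\le2R$ steps. This proves
the claim.

\paragraph{The tree.}
Let $\Gamma_0$ be $\Gamma$ without the fragile nodes. We want every fragile node to
have all of $\Gamma_0$ within distance $h$, without creating shortcuts to the hubs.

Add a root $o$. For each component of $\Gamma_0$, say with $n'$ nodes, take a walk
with at most $2n'$ positions that visits all its nodes. For each $j\ge0$ with
$2^j<R$, cut the positions into consecutive blocks of length $2^j$, the last one
possibly shorter, and create a node at \emph{height} $2^j$ for each block. Join each
node of the component by an edge to the block at height $1$ that holds its first
position. Join each block at height $2^j$ to the enclosing block at height $2^{j+1}$
by a wire of length $2^j$. The blocks at the greatest height $2^j$ are instead joined
to $o$, by wires of length $R-2^j\le2^j$.

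The new edges form a tree of depth $R$, in which every node of $\Gamma_0$ is a leaf
at depth $R$. A component contributes $\bigO(n'\log R+R)$ edges, which is
$\bigO(n'\log R)$ because $n'\ge\Lambda$. If the tree path between two nodes of
$\Gamma_0$ avoids $o$, then it turns at a block of some height $2^j$ and has length
$2^{j+1}$. Both ends occur in that block, so the path can be replaced by a shorter
one in $\Gamma_0$.

\paragraph{The graph $G$.}
Add a node $o'$. Join it to $o$ by a wire of length $R$, and to every hub by a wire of
length $h-2$. Let $n_0$ be the number of nodes so far, and let $n_1$ be the number of
nodes in the tree. The other nodes are fragile or lie on the wires of $o'$, so
$n_0-n_1\in\bigO(PK+|T|)$. Set
\[
  w=\max\bigl(10(n_0-n_1),\lceil n_0/K\rceil\bigr)
  \qquad\text{and}\qquad A=n_1+2wK\le3wK.
\]
To finish $G$, attach $w$ pendant nodes to each of $u_1,\ldots,u_K$, $2wK$ pendant
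nodes to $u_0$, and $4wK$ pendant nodes to $o'$. The size of $\Gamma$ is
$\bigO(|D|+P(PK+|T|))$, the tree multiplies this by $\bigO(\log2P)$, and
$wK\in\bigO(n_0+K(PK+|T|))$. This gives the stated construction time.

\medskip\noindent\emph{Claim 2.} In any induced subgraph of $G$ that contains all
stable nodes, the $h$-degree of
\begin{enumerate}
\item[(a)] a stable node is at least $A+wK$,
\item[(b)] a probe that is near exactly $j$ of $u_1,\ldots,u_K$ is between $A+wj$ and
$A+wj+w/10$,
\item[(c)] a switch is at least $A+wK$ if it is near all hubs, and at most $A$ if it
is not near $u_0$.
\end{enumerate}

Every stable node reaches $o'$ in at most $h-1$ steps through stable nodes. Its
$h$-degree is therefore at least $4wK\ge A+wK$.

Let $v$ be fragile. It has a neighbor in $\Gamma_0$, so it reaches all $n_1$ tree
nodes in at most $1+2R=h$ steps. A path from $v$ to $o'$ arrives either from $o$,
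after at least $(R+1)+R$ steps, or from a hub, after at least $2+(h-2)$ steps. So its
length is at least $h$, and $v$ counts no pendant node of $o'$. A path of length at
most $2R$ from $v$ to a hub therefore avoids $o'$. It also avoids $o$, as otherwise
its length would be at least $2R+1$. Its parts in the tree can then be replaced by
paths in $\Gamma_0$. Hence $v$ counts the pendant nodes of a hub if and only if it is
near that hub. The nodes not yet considered number at most $n_0-n_1\le w/10$. This
proves (b) and the first part of (c). A switch that is not near $u_0$ has $h$-degree
at most $n_0+wK\le2wK\le A$, which proves the claim.

\medskip\noindent\emph{Claim 3.} For every target $y$ we have
$A+wa^*(y)\le c(z_y)\le A+wa^*(y)+w/10$.

\medskip
Let $p$ be the phase of $y$. For the lower bound, choose $y'$ with $a(y')=a^*(y)$ such
that $y'=y$ or $y'$ belongs to an earlier phase. Keep the stable nodes, the probes
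$z_y$ and $z_{y'}$, and all switches in the phase of $y'$. By Claim~1, these switches
are near all hubs, and both probes are near at least $a^*(y)$ of $u_1,\ldots,u_K$. By
Claim~2, every $h$-degree in this subgraph is at least $A+wa^*(y)$.

For the upper bound, suppose that $z_y$ lies in a set $X$ in which all $h$-degrees
exceed $A+wa^*(y)+w/10$. Add all stable nodes to $X$. This does not lower the
$h$-degree of any fragile node. By Claim~2, every switch in $X$ is near $u_0$, and
every probe in $X$ is near more than $a^*(y)$ of $u_1,\ldots,u_K$. Let $q\le p$ be the
earliest phase with a probe in $X$, and let $z_{y'}$ be such a probe, with $y'=y$ if
$q=p$. By Claim~1(b), $X$ has no switch of a phase before $q$. By Claim~1(a), $z_{y'}$
is then near at most $a(y')\le a^*(y)$ of $u_1,\ldots,u_K$. This contradiction proves
the claim.

\medskip
Claim~3 implies that $c(z_y)\le5wK$. Hence, for any $\epsilon$-approximate core map
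$c'$, the number $(c'(z_y)-A)/w$ differs from $a^*(y)$ by at most $1/10+5\epsilon K$,
as required. \qed

\begin{thebibliography}{99}

\bibitem{alon} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4),
1995.

\bibitem{ancona} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams, and
N.~Wein. Algorithms and hardness for diameter in dynamic graphs. In \emph{ICALP},
2019.

\bibitem{batagelj} V.~Batagelj and M.~Zaver\v{s}nik. An $O(m)$ algorithm for cores
decomposition of networks. arXiv:cs/0310049, 2003.

\bibitem{behrend} F.~A. Behrend. On sets of integers which contain no three terms in
arithmetical progression. \emph{Proc. Natl. Acad. Sci. USA}, 32(12), 1946.

\bibitem{bernstein} A.~Bernstein, M.~Probst Gutenberg, and T.~Saranurak.
Deterministic decremental SSSP and approximate min-cost flow in almost-linear time.
In \emph{FOCS}, 2021. arXiv:2101.07149.

\bibitem{bonchi} F.~Bonchi, A.~Khan, and L.~Severini. Distance-generalized core
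decomposition. In \emph{SIGMOD}, 2019.

\bibitem{bu} F.~Bu, A.~Miyauchi, Y.~Kim, J.~Chun, K.~Shin, and F.~Bonchi.
Distance-decaying core decomposition. arXiv:2612.23693, 2026.

\bibitem{cohen} E.~Cohen. Size-estimation framework with applications to transitive
closure and reachability. \emph{J. Comput. Syst. Sci.}, 55(3), 1997.

\bibitem{cohenkaplan} E.~Cohen and H.~Kaplan. Spatially-decaying aggregation over a
network. \emph{J. Comput. Syst. Sci.}, 73(3), 2007.

\bibitem{dai} Q.~Dai, R.-H. Li, L.~Qin, G.~Wang, W.~Yang, Z.~Zhang, and Y.~Yuan.
Scaling up distance-generalized core decomposition. In \emph{CIKM}, 2021.

\bibitem{dwork} C.~Dwork and S.~Yekhanin. New efficient attacks on statistical
disclosure control mechanisms. In \emph{CRYPTO}, 2008.

\bibitem{esfandiari} H.~Esfandiari, S.~Lattanzi, and V.~Mirrokni. Parallel and
streaming algorithms for $k$-core decomposition. In \emph{ICML}, 2018.

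\bibitem{even} S.~Even and Y.~Shiloach. An on-line edge-deletion problem.
\emph{J. ACM}, 28(1), 1981.

\bibitem{fahrbach} M.~Fahrbach, G.~L. Miller, R.~Peng, S.~Sawlani, J.~Wang, and
S.~C. Xu. Graph sketching against adaptive adversaries applied to the minimum degree
algorithm. In \emph{FOCS}, 2018.

\bibitem{fischer} N.~Fischer. The Hyperclique Hypothesis is false. arXiv:2611.03880,
2026.

\bibitem{king} V.~King, A.~Thomo, and Q.~Yong. Computing $(1+\epsilon)$-approximate
degeneracy in sublinear time. In \emph{IJCAI}, 2023.

\bibitem{liu} Q.~Liu, X.~Zhu, X.~Huang, and J.~Xu. Local algorithms for
distance-generalized core decomposition over large dynamic graphs. \emph{PVLDB},
14(9), 2021.

\bibitem{miller} G.~L. Miller, R.~Peng, and S.~C. Xu. Parallel graph decompositions
using random shifts. In \emph{SPAA}, 2013.

\bibitem{gutenberg} M.~Probst Gutenberg, V.~Vassilevska Williams, and N.~Wein. New
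algorithms and hardness for incremental single-source shortest paths in directed
graphs. In \emph{STOC}, 2020. arXiv:2001.10751.

\bibitem{roditty} L.~Roditty and U.~Zwick. On dynamic shortest paths problems. In
\emph{ESA}, 2004.

\bibitem{ruzsa} I.~Z. Ruzsa and E.~Szemer\'edi. Triple systems with no six points
carrying three triangles. In \emph{Combinatorics (Keszthely, 1976)}, 1978.

\bibitem{seidman} S.~B. Seidman. Network structure and minimum degree.
\emph{Social Networks}, 5(3), 1983.

\bibitem{tatti} N.~Tatti. Fast computation of distance-generalized cores using
sampling. arXiv:2112.06154, 2021.

\end{thebibliography}

\end{document}
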